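\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\Pin}{\mathrm{Pin}^\pm(n)}
\newcommand{\pinpm}{\mathrm{pin}^\pm}
\newcommand{\pinp}{\mathrm{pin}^+}
\newcommand{\pinm}{\mathrm{pin}^-}
\newcommand{\w}[1]{\mathtt{#1}}

\title[Squares and spin structures]{Squares, spin structures and isospectral $\Z_2^k$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{flat manifolds, spin structures, isospectrality}
\subjclass[2020]{Primary 58J53, 57R15; Secondary 20H15}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Miatello and Podest\'a that the
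Laplace spectra on $p$-forms do not decide whether a compact manifold is
$\pinpm$ or spin. We recover their parametrization of these structures on an
arbitrary $\Z_2^k$-manifold, with one of its two conditions removed, and the
exact number of structures on each of their twelve examples. The main step
uses only that a subgroup containing all squares is normal, with elementary
abelian quotient.
\end{abstract}

\maketitle

\section*{Introduction}

A compact orientable Riemannian manifold always has Laplacians $\Delta_p$ on
$p$-forms, but it need not have spinors. D.~Webb asked whether the Laplace
spectrum detects the existence of a spin structure. Miatello and Podest\'a
\cite{MP} showed that it does not, even if all the $\Delta_p$ are used, and
that the same holds for $\pinpm$ structures. Their main result
\cite[Theorem 3.2]{MP} exhibits six isospectral pairs of flat manifolds and
counts the structures on every member. It rests on a parametrization of the
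structures on any compact flat manifold with holonomy group $\Z_2^k$
\cite[Theorem 2.1]{MP}. The purpose of this note is to prove both theorems
more simply.

The difficulty lies in extending a character of the translation lattice to a
homomorphism from the fundamental group to $\Pin$. In \cite{MP} the extension
is defined on words in normal form, and its multiplicativity is obtained from
commutator identities and an induction on the lengths of two words. Later work
offers two other routes to the counts. Lutowski and Putrycz \cite{LP} test
choices of signs against a presentation of the group, a method which works for
spin structures with any holonomy. For manifolds of diagonal type, Console,
Miatello and Rossetti \cite{CMR} compute the class $w_2$ through the
Lyndon--Hochschild--Serre spectral sequence; see also \cite[Section 3]{LPPS}.

In Section 2 we construct the graph of the extension instead. We take the
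subgroup which ought to be the graph, and a comparison of two indices shows
that it is one. No normal form, presentation, induction or cohomology is
needed, and the invariance condition imposed on the character in \cite{MP}
turns out to be superfluous. The argument is an elementary form of the
classical principle that a central extension of $\Z_2^k$ by $\Z_2$ is governed
by its squaring map (see \cite{Qu}).

In Section 3 we treat the examples, written in the four-letter notation of
Popko and Szczepa\'nski \cite{PS}. A single table then both defines the
manifolds and contains the whole verification: each count comes down to at most
one sign. For isospectrality we claim no new idea. We use Sunada's trace
argument \cite{Su}, with the invariants found by Miatello and Rossetti
\cite{MR}, and we carry it out directly on the torus, where it takes a few
lines.

\section{Preliminaries}

We fix notation for some standard material, which can be found in \cite{Ch}
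and \cite{LM}.

\subsubsection*{Flat manifolds}
A compact connected flat manifold is a quotient $M_\G=\G\backslash\R^n$ by a
discrete cocompact group $\G$ of isometries acting freely. Let
$r:\G\to\mathrm O(n)$ send each isometry to its linear part. The kernel of $r$
is a lattice $\Ld$ of translations, and $r(\G)\simeq\G/\Ld$ is the holonomy
group. If this group is $\Z_2^k$, then $M_\G$ is called a
\emph{$\Z_2^k$-manifold}.

\subsubsection*{Pin groups}
Consider the Clifford algebra of $\R^n$ with relations
$vw+wv=\pm2\langle v,w\rangle$. The unit vectors and $-1$ generate the group
$\Pin$. The epimorphism $\mu:\Pin\to\mathrm O(n)$ takes a unit vector $v$ to
the reflection in $v^\perp$. Its kernel is $\{1,-1\}$, and
$\mu^{-1}(\mathrm{SO}(n))\simeq\mathrm{Spin}(n)$.

Let $B\in\mathrm O(n)$ satisfy $B^2=\mathrm{Id}$, and let $v_1,\dots,v_h$ be
an orthonormal basis of its $(-1)$-eigenspace. The preimages of $B$ are
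$v_1\cdots v_h$ and its negative. Since the $v_i$ anticommute, both have square
\begin{equation}\label{q}
q(h):=(\pm1)^h(-1)^{h(h-1)/2}.
\end{equation}
Thus $q(0)=q(4)=1$, $q(1)=\pm1$, $q(2)=-1$ and $q(3)=\mp1$, where upper signs
refer to $\mathrm{Pin}^+(n)$ and lower signs to $\mathrm{Pin}^-(n)$.

\subsubsection*{Structures as homomorphisms}
The $\pinpm$ structures on $M_\G$, up to equivalence, correspond bijectively
to the homomorphisms
\[
\vep:\G\longrightarrow\Pin \qquad\text{with}\qquad \mu\circ\vep=r,
\]
and we identify the two (see \cite[Proposition 3.2]{Pf} for the spin case).
Indeed, the pull-back of a structure to $\R^n$ is isomorphic to
$\R^n\times\Pin$, uniquely up to the central element $-1$, and $\G$ acts on it
by $(x,u)\mapsto(\g x,\vep(\g)u)$ for such an $\vep$. Conversely, the quotient
by any such action is a structure. If $M_\G$ is orientable, then $\vep$ takes
values in $\mathrm{Spin}(n)$. So, once an orientation is fixed, $\pinp$,
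$\pinm$ and spin structures are the same thing.

\section{Structures on $\Z_2^k$-manifolds}

Let $M_\G$ be any $\Z_2^k$-manifold. For $\g\in\G$ we have $\g^2\in\Ld$, and
we write $h(\g)$ for the multiplicity of $-1$ as an eigenvalue of $r(\g)$. Let
$X$ be the set of homomorphisms $\chi:\Ld\to\{1,-1\}$ such that
\begin{equation}\label{sq}
\chi(\g^2)=q(h(\g))\qquad\text{for all }\g\in\G .
\end{equation}
Choose $\g_1,\dots,\g_k\in\G$ whose classes generate $\G/\Ld$, and choose
$u_i\in\mu^{-1}(r(\g_i))$. A structure $\vep$ determines signs $\sigma_i$ by
$\vep(\g_i)=\sigma_iu_i$.

\begin{teo}[cf.\ {\cite[Theorem 2.1]{MP}}]\label{param}
The map $\vep\mapsto(\vep|_\Ld,\sigma_1,\dots,\sigma_k)$ is a bijection from
the set of $\pinpm$ structures on $M_\G$ onto $X\times\{1,-1\}^k$. If there
are any such structures, their number is $2^m$ with $m\ge k$.
\end{teo}

\begin{proof}
A structure $\vep$ maps $\Ld$ into $\ker\mu$ and satisfies
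$\vep(\g^2)=\vep(\g)^2=q(h(\g))$, so $\vep|_\Ld\in X$. The map is injective
because $\Ld$ and the $\g_i$ generate $\G$.

Now let $\chi\in X$ and $\sigma_1,\dots,\sigma_k$ be given. In $\G\times\Pin$
consider the subgroups
\[
K=\{(\ld,\chi(\ld)):\ld\in\Ld\},\qquad
H=\langle K,(\g_1,\sigma_1u_1),\dots,(\g_k,\sigma_ku_k)\rangle .
\]
Every $(\g,u)\in H$ satisfies $\mu(u)=r(\g)$, since the generators do. Hence,
by \eqref{q} and \eqref{sq},
\[
(\g,u)^2=(\g^2,q(h(\g)))=(\g^2,\chi(\g^2))\in K .
\]
So $K$ contains all squares in $H$. It is therefore normal in $H$, by the
identity $xyx^{-1}=(xy)^2y^{-1}x^{-2}$. In $H/K$ every square is trivial, so
this group is abelian. As it has $k$ generators, $|H/K|\le2^k$.

The projection $\pi:H\to\G$ is onto and maps $K$ isomorphically onto $\Ld$.
Since $|\G/\Ld|=2^k$, the induced surjection $H/K\to\G/\Ld$ is bijective. Thus
$\ker\pi\subset K$, and $\pi$ is an isomorphism. In other words, $H$ is the
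graph of a homomorphism $\vep:\G\to\Pin$. By construction $\mu\circ\vep=r$,
$\vep|_\Ld=\chi$ and $\vep(\g_i)=\sigma_iu_i$.

Finally, \eqref{sq} is a system of affine equations on the $\Z_2$-vector space
$\mathrm{Hom}(\Ld,\{1,-1\})$, so $|X|$ is zero or a power of $2$.
\end{proof}

\begin{rem}
In \cite{MP} the parameter set $\hat\Ld(\G)$ is defined by \eqref{sq} together
with a second condition, namely $\chi(\g\ld\g^{-1})=\chi(\ld)$ for $\g\in\G$,
$\ld\in\Ld$. Every $\chi\in X$ satisfies it, because $\chi$ has central values
and extends to a homomorphism on $\G$. Thus $X=\hat\Ld(\G)$, and Theorem
\ref{param} gives exactly the parametrization of \cite{MP}.
\end{rem}

\section{The isospectral pairs}

As in \cite{PS}, we name four isometries of the circle $\R/\Z$ by digits:
\[
\w0:x\mapsto x,\qquad \w1:x\mapsto x+\tfrac12,\qquad
\w2:x\mapsto-x,\qquad \w3:x\mapsto-x+\tfrac12 .
\]
They form a Klein four-group. A word of $n$ digits acts coordinatewise on the
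torus $T^n=\R^n/\Z^n$.

Each row of Table 1 lists three words $g_1$, $g_2$ and $g_3=g_1g_2$, which
together with the identity form a group $F\simeq\Z_2^2$. Every $g_i$ contains a
$\w1$, so it has no fixed point. It also contains a $\w2$ or a $\w3$, so it is
not a translation. Hence $F\backslash T^n$ is a $\Z_2^2$-manifold $M_\G$, where
$\G$ consists of all lifts to $\R^n$ of elements of $F$, and $\Ld=\Z^n$. These
are the manifolds of \cite[Table 1]{MP}, under the same names: the digits
$\w0,\w1,\w2,\w3$ replace the pairs (diagonal entry, translation coordinate)
$=(1,0)$, $(1,\frac12)$, $(-1,0)$, $(-1,\frac12)$ used there.

From the word $g_i$ we read off two things: the number $h_i$ of digits equal
to $\w2$ or $\w3$, and the vector $s_i\in\Z_2^n$ marking the positions of the
digit $\w1$. We write $e_a$ for the standard basis vectors and
$e_{ab}=e_a+e_b$. In each row, either $s_1,s_2,s_3$ are linearly independent,
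or they satisfy exactly one nontrivial relation $\sum_{i\in R}s_i=0$. In the
second case the table shows $R$ and the sign $q_R=\prod_{i\in R}q(h_i)$.

\begin{table}[ht]
\caption{}
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\arraycolsep}{3.5pt}
$\begin{array}{|c|ccc|c|c|c|c||c|c|c|}
\hline
 & g_1&g_2&g_3& h_1,h_2,h_3& s_1,s_2,s_3& R& q_R&\pinp&\pinm&\mathrm{spin}\\
\hline
M_1 &\w{0012}&\w{1120}&\w{1132}&1,1,2&e_3,e_{12},e_{12}&\{2,3\}&\mp1&0&2^4&-\\
M_1'&\w{0102}&\w{1021}&\w{1123}&1,1,2&e_2,e_{14},e_{12}& & &2^3&2^3&-\\
\hline
\tilde M_1 &\w{001220}&\w{112002}&\w{113222}&2,2,4&e_3,e_{12},e_{12}&\{2,3\}&-1&0&0&0\\
\tilde M_1'&\w{010220}&\w{102102}&\w{112322}&2,2,4&e_2,e_{14},e_{12}& & &2^5&2^5&2^5\\
\hline
M_2 &\w{0012}&\w{0121}&\w{0133}&1,1,2&e_3,e_{24},e_2& & &2^3&2^3&-\\
M_2'&\w{0102}&\w{1120}&\w{1022}&1,1,2&e_2,e_{12},e_1&\{1,2,3\}&-1&0&0&-\\
\hline
M_3 &\w{0021}&\w{2231}&\w{2210}&1,3,2&e_4,e_4,e_3&\{1,2\}&-1&0&0&-\\
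M_3'&\w{0120}&\w{2221}&\w{2301}&1,3,2&e_2,e_4,e_4&\{2,3\}&\pm1&2^4&0&-\\
\hline
M_4 &\w{1120}&\w{2221}&\w{3301}&1,3,2&e_{12},e_4,e_4&\{2,3\}&\pm1&2^4&0&-\\
M_4'&\w{0121}&\w{2231}&\w{2310}&1,3,2&e_{24},e_4,e_3& & &2^3&2^3&-\\
\hline
M_5 &\w{2201}&\w{0321}&\w{2120}&2,2,2&e_4,e_4,e_2&\{1,2\}&+1&2^4&2^4&2^4\\
M_5'&\w{2210}&\w{1320}&\w{3130}&2,2,2&e_3,e_1,e_2& & &2^3&2^3&2^3\\
\hline
\end{array}$
\end{table}

We can now prove the main theorem.

\begin{teo}[{\cite[Theorem 3.2]{MP}}]\label{main}
In each of the six pairs of Table 1, the two manifolds are isospectral on
$p$-forms for all $0\le p\le n$. Their numbers of $\pinp$, $\pinm$ and spin
structures are those in the last three columns, where a dash marks a
non-orientable manifold. In particular, for none of the three kinds of
structure is existence determined by these spectra.
\end{teo}

\begin{proof}
Let $F$ and $F'$ be the groups of a pair. The words $g_i$ and $g_i'$ have
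equally many digits $\w1$, and equally many digits in $\{\w2,\w3\}$. The
translation $x\mapsto x+\frac14$ conjugates $\w2$ into $\w3$, and permutations
of the coordinates are isometries. Hence $g_i$ and $g_i'$ are conjugate in the
isometry group of $T^n$. They therefore have the same trace on any eigenspace
$E$ of $\Delta_p$ on $T^n$, and
\[
\dim E^F=\frac14\sum_{g\in F}\operatorname{tr}(g|_E)
=\frac14\sum_{g\in F'}\operatorname{tr}(g|_E)=\dim E^{F'} .
\]
The invariant subspaces $E^F$ and $E^{F'}$ are the corresponding eigenspaces
on the two quotients, so these are isospectral.

We turn to the counts. A lift $\g$ of $g_i$ acts on a coordinate by
$x\mapsto x+m$ if the digit is $\w0$, by $x\mapsto x+m+\frac12$ if it is
$\w1$, where $m\in\Z$, and by a reflection otherwise. Its square translates
that coordinate by $2m$, $2m+1$ or $0$, respectively. Thus $\g^2\equiv s_i$
modulo $2\Z^n$. Since \eqref{sq} holds trivially for $\g\in\Ld$, the set $X$
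consists of the characters $\chi$ of $\Z_2^n$ with
\[
\chi(s_i)=q(h_i),\qquad i=1,2,3 .
\]
If the $s_i$ are independent, there are $2^{n-3}$ solutions. If they satisfy
the single relation $R$, there are $2^{n-2}$ solutions when $q_R=1$, and none
when $q_R=-1$. By Theorem \ref{param} the number of structures is $4|X|$, that
is,
\[
2^{n-1}\ \text{ if there is no relation},\qquad
2^n\ \text{ if }q_R=1,\qquad 0\ \text{ if }q_R=-1 .
\]
This gives the $\pinp$ and $\pinm$ columns. The spin column follows, since
$M_\G$ is orientable exactly when all the $h_i$ are even.
\end{proof}

\begin{rem}\label{higher}
The complements to the theorem stated in \cite{MP} follow by the same proof.
Appending a $\w0$ to every word raises the dimension by one, preserves
isospectrality and doubles all the counts. So $M_2,M_2'$ give pairs in every
dimension $n\ge4$ in which just one member is $\pinpm$, and
$\tilde M_1,\tilde M_1'$ give orientable pairs in every dimension $n\ge6$ in
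which just one member is spin.

The members of a pair are never homeomorphic. Indeed, by Bieberbach's theorem,
compact flat manifolds with isomorphic fundamental groups are diffeomorphic
\cite{Ch}, and so have equally many structures of each kind. This fails for
each of our pairs.

For a K\"ahler pair, write each word of $M_1$ and $M_1'$ twice in succession.
The linear parts then commute with the complex structure $(x,y)\mapsto(-y,x)$
of $\R^4\oplus\R^4$. The $h_i$ become $2,2,4$ and the relations among the $s_i$
do not change, so the two manifolds have $0$ and $2^7$ spin structures.
\end{rem}

\begin{rem}
The bound $n\ge6$ for spin structures can be lowered to $n\ge5$. Take
\[
(g_1,g_2,g_3)=(\w{02210},\w{20201},\w{22011}),\quad
(g_1',g_2',g_3')=(\w{02210},\w{21300},\w{23110}).
\]
The first quotient is a torus bundle over a torus, of the kind considered in
\cite{AS}. All six words have $h_i=2$, and in both triples the digit $\w1$
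occurs $1,1,2$ times. So the quotients are orientable and isospectral on
$p$-forms for all $p$. The vectors $e_4,e_5,e_{45}$ of the first triple have
sum zero, and $q(2)^3=-1$, so the first manifold is not spin. The vectors
$e_4,e_2,e_{34}$ of the second triple are independent, so the second manifold
has $2^4$ spin structures. Higher dimensions are reached as in Remark
\ref{higher}.
\end{rem}

\end{document}
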